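\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cF}{{\mathcal F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title{Few intersection sizes modulo a prime power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a family of subsets of an $n$-element set such that the sizes of the pairwise intersections lie in $s$ residue classes modulo $q$, and the sizes of the sets avoid these classes. If $q$ is a prime, then the family has $O(n^s)$ members. We show that for prime powers the exponent $s$ is not even asymptotically correct. Modulo powers of $2$ the exponent can be at least $\frac32s-3$ for infinitely many $s$, and at least $\frac65s-\frac72$ for every $s$. This improves the exponent $s+\Omega(s^{1-\varepsilon})$ obtained by Kutin \cite{Kutin}. The powers of an arbitrary prime $p$ give $(1+\frac1p)s-3$ for infinitely many $s$.

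For the residues behind the constant $\frac32$ we prove an upper bound with asymptotically the same exponent. We also show that the standard construction, substitution into a polynomial in one variable, never yields an exponent larger than $20s$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the maximum size of a set system with few intersection sizes modulo a prime power. The results also apply to binary codes with few Hamming distances.

Let $q\geq 2$ be an integer and let $L$ be a set of residue classes modulo $q$. We call a family $\cF$ of sets {\it $L$-restricted} if
$$|A|\notin L \pmod q\qquad\text{and}\qquad |A\cap B|\in L \pmod q$$
for every $A\in\cF$ and every $B\in \cF\setminus\{A\}$. (Such families are also called $L$-avoiding and $L$-intersecting.)

If $q$ is a prime and $|L|=s$, then an $L$-restricted family on $n$ points satisfies
\begin{equation}\label{eq-FW}
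|\cF|\leq \binom{n}{s}+\binom{n}{s-1}+\dots+\binom{n}{0}.
\end{equation}
This is the non-uniform version, due to Deza, Frankl and Singhi \cite{DFS}, of the theorem of Frankl and Wilson \cite{FW}. At the other extreme, Grolmusz \cite{Grolmusz} found $L$-restricted families of superpolynomial size for every modulus with at least two distinct prime divisors.

The prime powers lie between these two cases. Let $M(n,s)$ be the largest size of a family on $n$ points which is $L$-restricted for some prime power $q$ and some $L$ with $|L|\leq s$, and let
$$c(s)=\limsup_{n\to\infty}\frac{\log M(n,s)}{\log n}.$$
We write $c_p(s)$ for the corresponding exponent when $q$ has to be a power of the prime $p$.

Frankl \cite{Frankl} showed that \eqref{eq-FW} can fail modulo the square of a prime. Babai, Frankl, Kutin and \v{S}tefankovi\v{c} \cite{BFKS} proved that a polynomial bound holds nevertheless, namely,
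$$c(s)\leq 2^{s-1}.$$
They showed that $2^{s-1}$ is the limit of their method, and suspected that it is far from the truth. Better upper bounds for special sets $L$ and for small moduli were given by Xu and Yip \cite{XY}. To our knowledge, the best lower bound so far is that of Kutin \cite{Kutin}, who extended Frankl's construction and proved that for every $\varepsilon>0$
$$c(s)\geq s+\Omega(s^{1-\varepsilon})$$
for infinitely many $s$. These results leave open whether the exponent in \eqref{eq-FW} is at least asymptotically correct for prime powers, that is, whether $c(s)=(1+o(1))s$.

We answer this question in the negative, for the powers of each prime separately. For a prime power $q$ let
$$L_q=\{x^2 \bmod q:\ x\in\Z\}\setminus\{1\}\qquad\text{and}\qquad h=h(q)=\begin{cases} q & \text{if $q$ is odd,}\\ q/2 & \text{if $q$ is even.}\end{cases}$$

\begin{theorem}\label{thm-lower}
Let $q\geq 5$ be a power of a prime $p$. For every $n\geq h^2$ there is a uniform $L_q$-restricted family on $n$ points with
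$$\binom{\lfloor\sqrt n\rfloor-2}{h-3}$$
members, each of size congruent to $1$ modulo $q$. Consequently,
$$c_p(s)\geq \Big(1+\frac1p\Big)s-3$$
holds for $s=|L_q|$, and thus for infinitely many $s$.
\end{theorem}

The construction is very short. It is an instance of Frankl's method \cite{Frankl}, and the gain comes from the choice of the modulus: a high power of a fixed prime, where the multiples of $p$ contribute few squares. The best case is $p=2$, which gives $c(s)\geq\frac32s-3$. For example, modulo $1024$ we get $\Omega(n^{254.5})$ sets with only $171$ residues.

For the values of $s$ not covered by Theorem~\ref{thm-lower} we can still gain a constant factor:

\begin{theorem}\label{thm-all-s}
For every positive integer $s$ we have
$$c(s)\geq c_2(s)\geq \frac65s-\frac72.$$
\end{theorem}

As our families are uniform, they also provide examples for two related problems: codes with few distances modulo a prime power, and the Sperner systems with restricted differences studied in \cite{XY}.

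\begin{corollary}\label{cor-codes}
For infinitely many $s$ there is a power $q$ of $2$ for which the following exist for all large $n$:
\begin{itemize}
\item a family of $\Omega_s(n^{3s/2-3})$ sets on $n$ points such that the numbers $|A\setminus B|$ $(A\neq B)$ lie in $s$ nonzero residue classes modulo $q$,
\item a binary code of length $n$ with $\Omega_s(n^{3s/2-3})$ words whose Hamming distances lie in $s$ nonzero residue classes modulo $2q$.
\end{itemize}
\end{corollary}

If $q\geq 8$ is a power of $2$, then $|L_q|=\lfloor q/6\rfloor+1$, and Theorem~\ref{thm-lower} gives the exponent $\frac q4-\frac32$. With these residues no construction can do essentially better:

\begin{theorem}\label{thm-upper}
Let $q\geq 8$ be a power of $2$. If $\cF$ is an $L_q$-restricted family on $n$ points whose members have size congruent to $1$ modulo $q$, then
$$|\cF|\leq \sum_{0\leq i\leq q/4+\sqrt q}\binom ni.$$
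\end{theorem}

So for these families the true exponent is $(\frac32+o(1))|L_q|$ as $q\to\infty$.

It is natural to ask whether Frankl's method can produce an exponent which is superlinear in $s$. Let us recall the method, which was also used by Kutin \cite{Kutin}. Take a polynomial $f(x)=\sum_{i=0}^d b_i\binom xi$ of degree $d\geq 1$ with nonnegative integers $b_i$. (Modulo $q$ every integer-valued polynomial has such an expansion.) For a finite set $B$ put
$$f[B]=\{(S,j):\ S\subseteq B,\ |S|\leq d,\ 1\leq j\leq b_{|S|}\}.$$
Then $|f[B]\cap f[B']|=f(|B\cap B'|)$. As $B$ runs over the $t$-element subsets of an $m$-element set, we obtain a family of size $\Theta(n^{t/d})$ on $n=f(m)$ points. For $m\geq 2t$ it is $L$-restricted exactly when $L$ contains the residues of $f(0),\dots,f(t-1)$, but not that of $f(t)$.

We show that the exponent $t/d$ is always less than $20|L|$, whatever the prime, the modulus and the polynomial are:

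\begin{theorem}\label{thm-barrier}
Let $q$ be a prime power, let $f$ be an integer-valued polynomial of degree $d\geq 1$, and let $t$ be a positive integer. Suppose that $f(0),\dots,f(t-1)$ lie in $s$ residue classes modulo $q$, and $f(t)$ lies in none of these classes. Then
$$t<20ds.$$
\end{theorem}

Together with the construction for Theorem~\ref{thm-all-s}, this shows that the best exponent obtainable by such a substitution is $\Theta(s)$. Theorem~\ref{thm-barrier} is not an upper bound for arbitrary families, and we do not determine the order of magnitude of $c(s)$.

\section{Notation and preliminaries}

\subsection{Notation.}
We write $[m]=\{1,\dots,m\}$. In asymptotic statements about families $n$ tends to infinity and the other parameters are fixed.

The letter $p$ always denotes a prime, and $v(x)$ is the $p$-adic valuation of $x\in\Q$, with $v(0)=\infty$. Let $\Z_{(p)}=\{x\in\Q:\ v(x)\geq 0\}$. The reduction modulo $p$ of a polynomial $H\in\Z_{(p)}[y]$ is denoted by $\overline H\in\F_p[y]$. We shall use Legendre's formula $v(i!)=\sum_{b\geq 1}\lfloor i/p^b\rfloor$.

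\subsection{Squares modulo a prime power.}
Let $\sigma(q)$ be the number of squares modulo $q$, including $0$. The following facts are well known; see \cite{Stangl} for the count.

\begin{lemma}\label{lem-squares}
Let $q$ be a power of $p$.
\begin{enumerate}
\item If $q\geq 5$ and $p\nmid a$, then $x^2\equiv a^2\pmod q$ if and only if $x\equiv\pm a\pmod h$.
\item If $p=2$ and $q\geq 2$, then $\sigma(q)=\lfloor q/6\rfloor+2$.
\item If $p$ is odd, then $\sigma(q)\leq \frac{pq}{2(p+1)}+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p$ is odd, then at most one of $x-a$ and $x+a$ is divisible by $p$. If $p=2$, then both conditions in (1) force $x$ to be odd. In that case $x-a$ and $x+a$ are even, and exactly one of them is divisible by $4$. This proves (1).

By (1), for $q\geq 5$ there are $\frac{(p-1)h}{2p}$ squares coprime to $p$. The other squares are the numbers $p^2z^2$, where $z^2$ matters exactly modulo $q/p^2$. Hence
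$$\sigma(q)=\frac{(p-1)h}{2p}+\sigma(q/p^2)$$
whenever $q\geq 5$ and $p^2\mid q$. For $p=2$ this reads $\sigma(q)=q/8+\sigma(q/4)$, and (2) follows by induction from $\sigma(2)=\sigma(4)=2$. For odd $p$, statement (3) follows by induction from $\sigma(1)=1$ and $\sigma(p)=\frac{p+1}2$, since
$$\frac{(p-1)q}{2p}+\frac{q}{2p(p+1)}=\frac{pq}{2(p+1)}.\qedhere$$
\end{proof}

\subsection{Separating polynomials.}
For Theorem~\ref{thm-upper} we use the method of separating polynomials of Babai, Frankl, Kutin and \v{S}tefankovi\v{c} \cite[Lemma 3.1]{BFKS}. We include the proof of the version that we need.

\begin{lemma}\label{lem-separating}
Let $\cF$ be a family of subsets of $[n]$, let $g\in\Z[y]$, and let $V\geq 0$ be an integer. Suppose that $v(g(|A|))=V$ for every $A\in\cF$, and $v(g(|A\cap B|))>V$ for all distinct $A,B\in\cF$. Then $|\cF|\leq\sum_{i=0}^{\deg g}\binom ni$.
\end{lemma}

\begin{proof}
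The integer matrix $\big(p^{-V}g(|A\cap B|)\big)_{A,B\in\cF}$ is congruent modulo $p$ to an invertible diagonal matrix, so its rank over $\Q$ is $|\cF|$. On the other hand, each row is given by a multilinear polynomial of degree at most $\deg g$ in the characteristic vector of $B$. These polynomials form a space of dimension $\sum_{i=0}^{\deg g}\binom ni$.
\end{proof}

\subsection{Polynomials on a residue class.}
The proof of Theorem~\ref{thm-barrier} rests on the fact that, on a residue class modulo a suitable power of $p$, a polynomial of high degree behaves like one of low degree. The first lemma is a form of Amice's classical estimates \cite{Amice} for binomial polynomials.

\begin{lemma}\label{lem-amice}
Let $P=p^a$ with $a\geq 0$. Let $g\in\Q[x]$ be a nonzero polynomial of degree less than $pP$ with $g(\Z)\subseteq\Z_{(p)}$, and put $D=\lfloor (\deg g)/P\rfloor$. If $x_0\in\Z$ and $g(x_0+Py)=\sum_m g_my^m$, then
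$$v(g_m)\geq\max(0,m-D)\qquad\text{for every } m.$$
\end{lemma}

\begin{proof}
By Newton's interpolation formula, $g$ is a linear combination of the polynomials $\binom xi$ $(i\leq\deg g)$ with coefficients in $\Z_{(p)}$. So it suffices to consider $g(x)=\binom xi$ with $i<pP$.

For $0\leq j<i$ let $e_j=\min(a,v(x_0-j))$, and write $x_0-j+Py=p^{e_j}\ell_j(y)$. Then $\ell_j\in\Z[y]$ is linear, and its leading coefficient is divisible by $p$ unless $e_j=a$. We have
$$\binom{x_0+Py}{i}=C\prod_{j=0}^{i-1}\ell_j(y),\qquad\text{where}\quad C=\frac{p^{e_0+\dots+e_{i-1}}}{i!}.$$
Let $N_b$ be the number of indices $0\leq j<i$ with $j\equiv x_0\pmod{p^b}$. Then $N_b\geq\lfloor i/p^b\rfloor$ and $N_0=i$. As $i<p^{a+1}$, Legendre's formula gives
$$v(C)=\sum_{b=1}^a\big(N_b-\lfloor i/p^b\rfloor\big)\geq N_a-\lfloor i/P\rfloor\geq 0.$$
Only $N_a$ of the factors $\ell_j$ have a leading coefficient not divisible by $p$. Hence the coefficient of $y^m$ in their product has valuation at least $\max(0,m-N_a)$. Adding $v(C)$ we get at least $\max(0,m-\lfloor i/P\rfloor)$.
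\end{proof}

We apply this estimate to the derivative of our polynomial.

\begin{lemma}\label{lem-local}
Let $f\in\Q[x]$ have degree $d\geq 1$. Let $a\geq 0$ be the least integer with $p^{a+1}\geq 8d$, and put
$$P=p^a,\qquad D=\Big\lfloor\frac{d-1}{P}\Big\rfloor,\qquad \lambda=\min_{x\in\Z}v(f'(x)).$$
Then $P<8d$ and $D<p/8$. Moreover, for every $x_0\in\Z$ the polynomial
$$H_{x_0}(y)=\frac{f(x_0+Py)-f(x_0)}{p^{\lambda+a}}$$
belongs to $\Z_{(p)}[y]$, and its reduction modulo $p$ has degree at most $D+1$.
\end{lemma}

\begin{proof}
The two inequalities follow from the choice of $a$. The number $\lambda$ is a well-defined integer, since $f'$ is a nonzero polynomial with rational coefficients. The polynomial $g=p^{-\lambda}f'$ satisfies the assumptions of Lemma~\ref{lem-amice}. If $g(x_0+Py)=\sum_m g_my^m$, then
$$H_{x_0}(y)=\sum_m\frac{g_m}{m+1}y^{m+1}.$$
Thus we have to show that $v(g_m)\geq v(m+1)$ for every $m$, with strict inequality for $m>D$.

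First let $p$ be odd. Then $D\leq p-3$, because $D$ is an integer less than $p/8$. If $m\leq D$, then $v(m+1)=0\leq v(g_m)$. Now let $m>D$ and $b=v(m+1)$. If $b=0$, then $v(g_m)\geq m-D>b$. If $b\geq 1$, then
$$v(g_m)\geq m-D\geq (p^b-1)-(p-3)>b.$$

Now let $p=2$. Then $P\geq 4d$ and $D=0$. Applying Lemma~\ref{lem-amice} with $P/2$ in place of $P$, and then replacing $y$ by $2y$, we obtain $v(g_m)\geq 2m$. As $v(m+1)\leq m$, this suffices.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
We describe the construction with an extra parameter, which is needed for Theorem~\ref{thm-all-s}. Let $a$ be a positive integer with $p\nmid a$ and $t:=h-2a-1\geq 1$. Put $m=\lfloor\sqrt n\rfloor$ and
$$\cF_a=\big\{B\times B:\ [a+1]\subseteq B\subseteq[m],\ |B|=h-a\big\}.$$
This is a uniform family on $m^2\leq n$ points, and
\begin{equation}\label{eq-size}
|\cF_a|=\binom{m-a-1}{t}=\Theta(n^{t/2}).
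\end{equation}
(It is the substitution described in the introduction, with $f(x)=(x+a+1)^2$.)

By Lemma~\ref{lem-squares} every member has size $(h-a)^2\equiv a^2\pmod q$. For two distinct members we have
$$|(B\times B)\cap(B'\times B')|=x^2,\qquad\text{where}\quad a<x=|B\cap B'|<h-a.$$
Here $x\not\equiv\pm a\pmod h$, so $x^2\not\equiv a^2\pmod q$ by Lemma~\ref{lem-squares}. Therefore $\cF_a$ is $L_{q,a}$-restricted, where
$$L_{q,a}=\{x^2\bmod q:\ a<x<h-a\}.$$

Since $h\geq 4$, we may take $a=1$. Then $L_{q,1}\subseteq L_q$ and the sizes are congruent to $1\notin L_q$, so $\cF_1$ has the required properties.

Let $s=|L_q|=\sigma(q)-1$. For both even and odd $q$, Lemma~\ref{lem-squares} gives $s\leq\frac{ph}{2(p+1)}+1$. Hence, by \eqref{eq-size},
$$c_p(s)\geq\frac{h-3}2\geq\Big(1+\frac1p\Big)(s-1)-\frac32\geq\Big(1+\frac1p\Big)s-3.$$
Finally, $\sigma(q)\geq\frac{(p-1)h}{2p}$ tends to infinity with $q$, so we obtain infinitely many values of $s$.
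\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-all-s}]
The statement is trivial for $s=1$, so let $s\geq 2$. Choose a power $q$ of $2$ with
$$\frac{24s}5<q\leq\frac{48s}5.$$
Then $q\geq 16$. Let
$$j=\min\Big(s-\Big\lfloor\frac q{24}\Big\rfloor-2,\ \frac q8-1\Big)\qquad\text{and}\qquad a=\frac q4-2j-1.$$
We have $j\geq 0$, since $\lfloor q/24\rfloor\leq\lfloor 2s/5\rfloor\leq s-2$. Moreover, $a$ is odd and positive, and $t=h-2a-1=4j+1$. So the family $\cF_a$ of the previous proof is defined, and it has $\Theta(n^{2j+1/2})$ members.

Let us bound $|L_{q,a}|$. If $x$ is odd, then $x$ and $q/2-x$ have the same square modulo $q$. Hence every odd element of $L_{q,a}$ is the square of an odd number strictly between $a$ and $q/4$, and there are $j$ such numbers. The number of even squares modulo $q$ is $\sigma(q/4)=\lfloor q/24\rfloor+2$. Thus $|L_{q,a}|\leq s$, and
$$c_2(s)\geq 2j+\frac12\geq\min\Big(2s-\frac q{12}-\frac72,\ \frac q4-\frac32\Big)\geq\frac65s-\frac72.\qedhere$$
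\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-codes}]
Take the family of Theorem~\ref{thm-lower} for $p=2$. Let $s=|L_q|$, and let $w$ be the common size of the members. For distinct members, $|A\setminus B|=w-|A\cap B|$ lies in one of the $s$ nonzero classes $1-\ell$ $(\ell\in L_q)$ modulo $q$. The Hamming distance of the characteristic vectors is $2|A\setminus B|$, so it lies in one of $s$ nonzero classes modulo $2q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
Here $p=2$. Write $q=2^k$, and put
$$R=q/8=2^{k-3},\qquad r=\lfloor k/2\rfloor-1,\qquad E=R/2^r.$$
Then $0\leq r\leq k-3$ and $2r+2\leq k$, and $E=2^{\lceil k/2\rceil-2}$ is an integer less than $\sqrt q$. Let $g=g_0g_1$, where
$$g_0(y)=y^E\prod_{j=0}^{R-1}(y-4j^2),\qquad g_1(y)=\prod_{i=1}^{R-1}(y-1-8i).$$
The degree of $g$ is $E+2R-1<q/4+\sqrt q$. We shall apply Lemma~\ref{lem-separating} with
$$V=3(R-1)+v((R-1)!)<4R.$$
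So we need to show that $v(g(u))=V$ if $u\equiv 1\pmod q$, and $v(g(u))>V$ if $u\in L_q\pmod q$.

First let $u$ be odd. Then $u=1+8z$ for some integer $z$, the number $g_0(u)$ is odd, and
$$v(g(u))=3(R-1)+\sum_{i=1}^{R-1}v(z-i).$$
If $u\equiv1\pmod q$, then $R\mid z$. In this case $v(z-i)=v(i)$ for $1\leq i<R$, so $v(g(u))=V$. Otherwise $v(z)<k-3$. The numbers $z,z-1,\dots,z-R+1$ form a complete residue system modulo $R$, so
$$v(z)+\sum_{i=1}^{R-1}v(z-i)\geq (k-3)+v((R-1)!).$$
It follows that $v(g(u))>V$.

Now let $u$ be even, so that $u\equiv 4z^2\pmod q$ for some integer $z$. For every $j$ we have
$$v(u-4j^2)\geq\min\big(k,\ 2+v(z-j)+v(z+j)\big)\geq 2+\min(r,v(z-j))+\min(r,v(z+j)).$$
For either choice of the sign, the numbers $z\pm j$ $(0\leq j<R)$ form a complete residue system modulo $R$. Therefore
$$\sum_{j=0}^{R-1}\min(r,v(z\pm j))=\sum_{b=1}^r\frac R{2^b}=R-E.$$
As $v(u)\geq 2$, we conclude that
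$$v(g(u))\geq v(g_0(u))\geq 2E+2R+2(R-E)=4R>V.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-barrier}]
The idea is to pass to a residue class on which the valuation of $f'$ attains its minimum, and to show that $f$ takes many values modulo $q$ on this class alone.

Let $q=p^k$, and let $a,P,D,\lambda$ and $H_{x_0}$ be as in Lemma~\ref{lem-local}. Put $T=\lfloor t/P\rfloor$. If $T=0$, then $t<P<8d$ and we are done. So assume that $T\geq 1$, and choose $b\geq 0$ with $p^b\leq T<p^{b+1}$.

\medskip

We first bound $\lambda$. The number $x=t-Pp^b$ satisfies $0\leq x<t$, so $q$ does not divide
$$f(t)-f(x)=p^{\lambda+a}H_x(p^b).$$
As $H_x\in\Z_{(p)}[y]$ and $H_x(0)=0$, we have $v(H_x(p^b))\geq b$. Hence
\begin{equation}\label{eq-lambda}
k-\lambda-a\geq b+1.
\end{equation}

\medskip

Next we choose the residue class. Take $x_1\in\Z$ with $v(f'(x_1))=\lambda$, let $0\leq x_0<P$ be congruent to $x_1$ modulo $P$, and put $H=H_{x_0}$. Since
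$$H'(y)=p^{-\lambda}f'(x_0+Py),$$
the polynomial $\overline H'$ does not vanish at $y=(x_1-x_0)/P$. So $\overline H'$ is a nonzero polynomial of degree at most $D$, and $\overline H$ is a nonconstant polynomial of degree at most $D+1$.

Let $Y$ be the set of integers $0\leq y<T$ with $v(H'(y))=0$. At most $D$ residue classes modulo $p$ are excluded, and $D<p/8$. Therefore
\begin{equation}\label{eq-Y-lower}
|Y|\geq T-D\Big(\frac Tp+1\Big)\geq\frac78T-D.
\end{equation}
For $y\in Y$ we have $0\leq x_0+Py<t$, so $f(x_0+Py)$ lies in one of the $s$ given classes modulo $q$.

\medskip

We claim that each of these classes is attained by at most $D+1$ elements of $Y$. Suppose that $y,y'\in Y$ and $f(x_0+Py)\equiv f(x_0+Py')\pmod q$. By \eqref{eq-lambda},
\begin{equation}\label{eq-collision}
v(H(y')-H(y))\geq k-\lambda-a\geq b+1.
\end{equation}
Assume for a moment that also $y\equiv y'\pmod p$. Expanding $H$ around $y$, we get
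$$H(y')-H(y)=(y'-y)\big(H'(y)+(y'-y)\rho\big)$$
for some $\rho\in\Z_{(p)}$. The second factor has valuation $0$, so \eqref{eq-collision} implies that $p^{b+1}\mid y'-y$. Since $|y'-y|<T<p^{b+1}$, this forces $y=y'$.

Thus the elements of $Y$ attaining a given class are pairwise incongruent modulo $p$. By \eqref{eq-collision}, the polynomial $\overline H$ takes the same value at all of them. As $\overline H$ is nonconstant and has degree at most $D+1$, the claim follows.

\medskip

Hence $|Y|\leq (D+1)s$, and \eqref{eq-Y-lower} gives $T\leq\frac87\big((D+1)s+D\big)$. Using $PD<d$ and $P<8d$, we obtain
$$t<PT+P<\frac87(9ds+d)+8d\leq\frac{136}7ds<20ds.\qedhere$$
\end{proof}

\section{Concluding remarks}

We have shown that modulo the powers of any prime the exponent in \eqref{eq-FW} fails by a constant factor. The gap between the general bounds
$$\frac65s-\frac72\leq c(s)\leq 2^{s-1}$$
remains exponential, and we do not know whether $c(s)=O(s)$.

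Theorem~\ref{thm-barrier} indicates that a superlinear exponent would need a different kind of construction. Using a bounded number of variables does not help either. Let $f(x_1,\dots,x_r)$ be an integer-valued polynomial of total degree $d$. Suppose that on the integer points of the box $\prod_i[0,t_i]$ other than $(t_1,\dots,t_r)$ it takes $s$ values modulo $q$, and that its value at $(t_1,\dots,t_r)$ is not among them. Applying Theorem~\ref{thm-barrier} to the edges of the box at this corner gives $t_i<20ds$ for each $i$. So the corresponding exponent $(t_1+\dots+t_r)/d$ is less than $20rs$.

The constant $20$ is certainly not best possible, and we know of no polynomial for which $t/(ds)$ exceeds $\frac32$. It would be interesting to decide whether $\frac32$ is the right constant in Theorem~\ref{thm-barrier}, and whether $c(s)\geq(\frac32-o(1))s$ holds for all $s$.

\end{document}
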